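\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\Hext}{\mathcal H_{\mathrm{ext}}(n,k)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title[Exact thresholds for 1-factorizations]{Exact degree thresholds for 1-factorizations of uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge3$ and let $n$ be a large multiple of $k$. For every $1\le \ell\le k-1$ we give a best possible minimum $\ell$-degree condition under which a regular $k$-uniform hypergraph on $n$ vertices decomposes into perfect matchings. The case $\ell=1$ is the hypergraph analogue of the 1-factorization conjecture, and the case $\ell=k-1$ makes exact a theorem of Cheng, Glock and Lane. Both follow from a necessary and sufficient condition that is valid at density at least $1/2+\gamma/n$. We also show that the existence of such a decomposition can be decided in polynomial time whenever the minimum codegree is linear in $n$.
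\end{abstract}
\maketitle

\section{Introduction}
A \emph{1-factorization} of a hypergraph is a partition of its edge set into perfect matchings. If a $k$-uniform hypergraph (\emph{$k$-graph}) on $n$ vertices has one, then $k$ divides $n$ and the hypergraph is \emph{$D$-regular} for some $D$, meaning that each vertex lies in exactly $D$ edges. Baranyai~\cite{Bar} proved that these conditions suffice for complete $k$-graphs. In general they do not, and the decision problem is NP-complete already for cubic graphs~\cite{Hol}. This leads one to ask which degree conditions guarantee a 1-factorization. As usual, $\delta_\ell(H)$ denotes the least number of edges of $H$ through a set of $\ell$ vertices, and $\delta_{k-1}(H)$ is the \emph{minimum codegree}.

The corresponding question for a single perfect matching is now settled for large $n$. R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} found the exact codegree threshold. Treglown and Zhao~\cite{TZ,TZ2} showed that for $\ell\ge k/2$ the exact $\ell$-degree threshold is attained by a family of parity constructions. Han, Lu, Wang and Yuan~\cite{HLWY} recently completed the solution for all $\ell$.

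For decompositions, an exact threshold is known for graphs. Csaba, K\"uhn, Lo, Osthus and Treglown~\cite{CKLOT} proved the 1-factorization conjecture for large even $n$: every $D$-regular graph with $D\ge2\lceil n/4\rceil-1$ has a 1-factorization. Glock, K\"uhn and Osthus~\cite[Conjecture 6.6]{GKO} conjectured that a regular $k$-graph with $k\mid n$ and $\delta_{k-1}(H)\ge(1/2+o(1))n$ has a 1-factorization. Joos, K\"uhn and Sch\"ulke~\cite{JKS} obtained an approximate decomposition, and Cheng, Glock and Lane~\cite{CGL} have just proved the conjecture.

Here we obtain the exact threshold for all $k\ge3$ and all $\ell$. We first recall the parity constructions of~\cite{TZ}. Let $V$ be a set of $n$ vertices, where $k\mid n$. For $\sigma:V\to\{\pm1\}$ and $S\subseteq V$, write $\sigma(S):=\prod_{v\in S}\sigma(v)$. For $\tau\in\{\pm1\}$, let $\cB(\sigma,\tau)$ consist of all $k$-sets $e$ with $\sigma(e)=\tau$. Let $\Hext$ be the family of those $\cB(\sigma,\tau)$ for which $\sigma$ is non-constant and $\sigma(V)\ne\tau^{n/k}$. Multiplying signs shows that none of them has a perfect matching.

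Call a $D$-regular $k$-graph on $V$ \emph{overfull} if it has fewer than $D$ edges outside some $\cB\in\Hext$; equivalently, more than $D(n/k-1)$ of its edges lie in $\cB$. Every perfect matching needs an edge outside $\cB$, so an overfull $k$-graph has no 1-factorization. Our main result says that there is no other obstruction once the density slightly exceeds one half. It is in the spirit of the overfull conjecture of Chetwynd and Hilton~\cite{CH} for graphs.

\begin{thm}\label{main}
For every $k\ge3$ and $\gamma>0$ there is an $n_0$ with the following property. Let $n\ge n_0$ be divisible by $k$, and let $H$ be a $D$-regular $k$-graph on $n$ vertices with
\[
D\ge\Big(\frac12+\frac\gamma n\Big)\binom{n-1}{k-1}.
\]
Then $H$ has a 1-factorization if and only if $H$ is not overfull.
\end{thm}

For even $k$ the statement is false for every $\gamma<0$; see the appendix. Let $\delta^*(n,k,\ell)$ be the largest minimum $\ell$-degree of an overfull regular $k$-graph on $n$ vertices.

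\begin{thm}\label{threshold}
Let $k\ge3$ and $1\le\ell\le k-1$, and let $n$ be a sufficiently large multiple of $k$. Every regular $k$-graph $H$ on $n$ vertices with $\delta_\ell(H)>\delta^*(n,k,\ell)$ has a 1-factorization, and this is best possible. Moreover,
\begin{gather}
\delta^*(n,k,\ell)=\Big(\frac12+\frac{k+o(1)}{2n}\Big)\binom{n-\ell}{k-\ell}\qquad\text{for }\ell\le k-2,\label{value}\\
\Big\lfloor\frac{n-k+1}2\Big\rfloor\le\delta^*(n,k,k-1)\le\frac{n+1}2.\label{covalue}
\end{gather}
\end{thm}

Thus minimum codegree $n/2+1$ suffices in the conjecture of Glock, K\"uhn and Osthus. The case $\ell=1$ involves no condition other than the degree of regularity. As in~\cite{TZ}, the threshold is given as a maximum over an explicit family rather than in closed form, and its lower-order terms involve Krawtchouk polynomials.

Below density one half, other finite abelian groups give further obstructions. The existence of a 1-factorization can nevertheless be decided efficiently. For single perfect matchings, results of this kind are due to Keevash, Knox and Mycroft~\cite{KKM} and Han~\cite{Han}.

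\begin{thm}\label{algorithm}
For every $k\ge3$ and $\gamma>0$ there is a polynomial-time algorithm that decides whether a regular $k$-graph $H$ on $n$ vertices with $\delta_{k-1}(H)\ge\gamma n$ has a 1-factorization.
\end{thm}

All three results rest on Theorem~\ref{extension}, which decomposes a hypergraph into matchings with prescribed vertex sets, even when the hypergraph lies inside a divisibility barrier. It allows us to colour the edges that violate the barrier first and then complete the colouring exactly.

The division into extremal and non-extremal cases follows~\cite{RRS,TZ}, and we use lattices and reachability as in~\cite{KM,LM,Han}. The proof of Theorem~\ref{extension} has the outline of refined absorption, due to Delcourt and Postle~\cite{DP}. It also borrows the ideas of transformers~\cite{BKLO}, regularity boosting~\cite{GKLO} and integral absorbers~\cite{Kee}. Superconcentrators play the part of Montgomery's templates~\cite{Mon}.

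We expect that the codegree condition in Theorem~\ref{algorithm} is not needed.

\begin{conj}
Theorem~\ref{algorithm} holds for all $D$-regular $k$-graphs with $D\ge\gamma n^{k-1}$.
\end{conj}

\section{Notation and preliminaries}
\subsection{Definitions and notation}
Throughout, $k\ge3$, the vertex set $V$ has a sufficiently large size $n$, and $N:=\binom{n-1}{k-1}$. We identify a $k$-graph with its edge set. The \emph{link} $L(v)$ is the family of $(k-1)$-sets that form an edge with $v$. Hierarchies such as $a\ll b$ are chosen from right to left. By double counting,
\begin{equation}\label{average}
\delta_\ell(H)\ge x\tbinom{n-\ell}{k-\ell}\quad\text{implies}\quad\delta_1(H)\ge xN.
\end{equation}

\subsection{The parity constructions}
Given $\sigma$ and $\tau$, put $A:=\sigma^{-1}(-1)$ and $B:=\sigma^{-1}(1)$. A $k$-set is \emph{right} if it belongs to $\cB(\sigma,\tau)$, and \emph{wrong} otherwise. For $S\subseteq V$, let $P_j(S)$ be the sum of $\sigma(T)$ over all $j$-subsets $T$ of $S$. If $s=\sum_{v\in S}\sigma(v)$, then $P_j(S)$ is the coefficient of $z^j$ in $(1-z^2)^{(|S|-|s|)/2}(1+\operatorname{sgn}(s)z)^{|s|}$. Hence, for fixed $j\ge2$,
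\begin{equation}\label{kraw}
j!\,P_j(S)=s^j+O\big(n(|s|+\sqrt n)^{j-2}\big),\qquad 2P_2(S)=s^2-|S|.
\end{equation}
The number of right $k$-sets containing a given $j$-set $T$ is
\begin{equation}\label{rightdeg}
\tfrac12\tbinom{n-j}{k-j}+\tfrac12\tau\sigma(T)P_{k-j}(V\setminus T).
\end{equation}

\subsection{Flexible hypergraphs}
Two vertices $u,v$ are \emph{$K$-reachable} in $H$ if, for some $t\le K$, there are at least $n^t/K$ sets $S\subseteq V\setminus\{u,v\}$ of size $t$ such that both $H[S\cup\{u\}]$ and $H[S\cup\{v\}]$ have perfect matchings. For example, this holds if $K\ge k$ and $|L(u)\cap L(v)|\ge n^{k-1}/K$. If at least $n/K$ vertices $w$ are $K$-reachable from both $u$ and $v$, then $u,v$ are $K'$-reachable for some $K'=K'(K)$, as one sees by taking disjoint unions $S\cup\{w\}\cup S'$. We call this \emph{concatenation}.

We identify a vertex with its unit vector in $\Z^V$, and a vertex set with the sum of its elements. Suppose that $V$ is partitioned into $d$ \emph{classes}. The \emph{index vector} of $x\in\Z^V$ lists the sums of $x$ over the classes. Given a subgroup $\Lambda\le\Z^d$, put $\Gamma:=\Z^d/\Lambda$ and $q:=|\Gamma|$. The \emph{value} $\pi(x)\in\Gamma$ is the image of the index vector of $x$. The value of a set of edges is the sum of their values. Note that any $q$ elements of $\Gamma$ include a non-empty subsequence with sum zero.

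A $k$-graph $H$ is \emph{$K$-flexible}, with respect to the partition and $\Lambda$, if
\begin{itemize}
\item[(F1)] each class has at least $n/K$ vertices, $q\le K$, and every edge has value $0$;
\item[(F2)] $\Lambda$ is generated by vectors each of which is the index vector of at least $n^k/K$ edges;
\item[(F3)] any two vertices of the same class are $K$-reachable.
\end{itemize}
Condition (F3) implies $\delta_1(H)\ge n^{k-1}/K$. If $\eps\ll1/K,1/k$, then deleting a subgraph of maximum degree at most $\eps n^{k-1}$ leaves a $2K$-flexible $k$-graph, since it spoils only $O(\eps n^t)$ of the sets $S$ for each pair $u,v$.

\subsection{Tools}
Besides the inequalities of Chernoff and McDiarmid, we use two classical theorems. The Hajnal--Szemer\'edi theorem says that a graph on $rs$ vertices with maximum degree less than $r$ can be partitioned into $r$ independent sets of size $s$. The Gale--Ryser theorem says that a 0--1 matrix with row sums $r_1\ge r_2\ge\cdots$ and column sums $s_c$, having the same total, exists if $r_1+\dots+r_j\le\sum_c\min\{s_c,j\}$ for all $j$. We also need the following results.

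\begin{thm}[Ehard, Glock and Joos {\cite[Theorem 1.2]{EGJ}}]\label{nibble}
Let $r\ge2$, let $\eta:=1/(100r^2)$ and let $\Delta$ be large. Let $J$ be an $r$-graph with at most $\exp(\Delta^{\eta^2})$ edges, in which each vertex lies in at most $\Delta$ edges and each pair in at most $\Delta^{1/2}$ edges. Take at most $\exp(\Delta^{\eta^2})$ weight functions $\omega:J\to\mathbb R_{\ge0}$, each with $\omega(J)\ge\Delta^{3/2}\max\omega$. Then $J$ has a matching $M$ such that $\omega(M)=(1\pm\Delta^{-\eta})\omega(J)/\Delta$ for each of them.
\end{thm}

\begin{thm}[Pippenger~\cite{Pip}]\label{super}
For every $r$ there is an acyclic digraph with $O(r)$ nodes and maximum degree $O(1)$, having $r$ sources (\emph{inputs}) and $r$ further nodes that are sinks (\emph{outputs}), such that for each $j\le r$, any $j$ inputs are joined to any $j$ outputs by $j$ vertex-disjoint directed paths.
\end{thm}

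\begin{lemma}[Han~\cite{Han}]\label{partition}
Let $1/K_0\ll\alpha\ll\beta,1/k$. Suppose that $\delta_1(H)\ge\beta n^{k-1}$ and that for each $v$ at least $\beta n$ vertices $w$ satisfy $|L(v)\cap L(w)|\ge\alpha n^{k-1}$. Then one can find in polynomial time a partition of $V$ into classes of size at least $\beta n/2$ such that any two vertices of a class are $K_0$-reachable.
\end{lemma}

\section{Proof of Theorems~\ref{main} and~\ref{threshold}}
Call $H$ \emph{$\alpha$-extremal} if there are $\sigma,\tau$ with $|\sum_v\sigma(v)|\le\alpha n$ and $|H\triangle\cB(\sigma,\tau)|\le\alpha n^k$. In the next two theorems $H$ is a $D$-regular $k$-graph and $k\mid n$. They are proved in Sections~\ref{secnon} and~\ref{secext} respectively.

\begin{thm}\label{nonext}
Let $1/n\ll\alpha,1/k$. If $D\ge N/2$ and $H$ is not $\alpha$-extremal, then $H$ has a 1-factorization.
\end{thm}

\begin{thm}\label{ext}
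Let $1/n\ll\alpha\ll\gamma,1/k$. Suppose that $H$ is $\alpha$-extremal and $D\ge(1/2+\gamma/n)N$. If $H$ is not overfull, or if $D\ge(1/2+(k/2+\gamma)/n)N$, then $H$ has a 1-factorization.
\end{thm}

Both depend on the following result. Its proof, in Section~\ref{secnon}, does not use Section~\ref{secext}.

\begin{thm}[Extension Theorem]\label{extension}
Let $1/n\ll\eps\ll1/K,1/k$. Let $H$ be a $K$-flexible $k$-graph, and let $V_c$, $c\in\cC$, be subsets of $V$ such that
\begin{itemize}
\item[(a)] $|V_c|\ge(1-\eps)n$ and $\pi(V_c)=0$ for every $c$;
\item[(b)] each vertex $v$ lies in $V_c$ for exactly $d_H(v)$ indices $c$;
\item[(c)] each edge is contained in $V_c$ for at least $n^{k-1}/K$ indices $c$.
\end{itemize}
Then $H$ can be partitioned into matchings $M_c$, $c\in\cC$, with $V(M_c)=V_c$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{threshold}]
Theorem~\ref{main} is immediate from Theorems~\ref{nonext} and~\ref{ext}. These also show that, for fixed $\gamma>0$ and large $n$, every regular $k$-graph with $D\ge(1/2+(k/2+\gamma)/n)N$ has a 1-factorization and so is not overfull. By~\eqref{average},
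\[
\delta^*(n,k,\ell)\le\Big(\frac12+\frac{k+o(1)}{2n}\Big)\binom{n-\ell}{k-\ell}.
\]
For $\ell=k-1$ the right side is $(n+1)/2+o(1)$. As $\delta^*$ is an integer, we obtain the upper bounds in~\eqref{value} and~\eqref{covalue}.

The lower bounds are proved in the appendix. Together with~\eqref{average}, they show that $\delta_\ell(H)>\delta^*(n,k,\ell)$ implies $D\ge(1/2+1/(2n))N$. Such an $H$ is not overfull, by the definition of $\delta^*$, so Theorem~\ref{main} applies. The same definition shows that the condition is best possible.
\end{proof}

\section{The extremal case}\label{secext}
\subsection{Completing a partial colouring}
We work with a general group here, for later use in Section~\ref{secalg}. A \emph{$(K,\eps)$-frame} for $H$ consists of a partition of $V$, a subgroup $\Lambda$, and a set $U$ of at most $\eps n$ vertices, such that the edges of value $0$ form a $K$-flexible $k$-graph and each vertex outside $U$ lies in at most $\eps n^{k-1}$ edges of non-zero value.

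\begin{lemma}\label{completion}
For all $k,K$ there is $\eps>0$ such that for every $b\ge0$ there is $C=C(k,K,b)$ for which the following holds when $n$ is large. Let $H$ be a $D$-regular $k$-graph with a $(K,\eps)$-frame, and put
\[
F:=\{e\in H:\pi(e)\ne0\text{ or }|e\cap U|\ge2\}.
\]
Suppose that each element of $\Sigma\subseteq\Gamma\setminus\{0\}$ is the value of at least $CD$ edges, and let $\Gamma_0:=\langle\Sigma\rangle$. Suppose that $M_1,\dots,M_D\subseteq F$ are edge-disjoint, possibly empty, matchings such that
\begin{itemize}
\item[(i)] $|M_c|\le b$ and $\pi(M_c)\in\pi(V)+\Gamma_0$ for every $c$;
\item[(ii)] each edge of $H$ outside $M:=\bigcup_cM_c$ has value in $\Gamma_0$ and is vertex-disjoint from at least $D/(2K)$ of the $M_c$.
\end{itemize}
Then $H$ has a 1-factorization.
\end{lemma}

\begin{proof}
Note that $n^{k-1}/K\le D\le n^{k-1}/2$. The edges with at least two vertices in $U$ have maximum degree at most $\eps n^{k-1}$. Hence $H\setminus F$ is $2K$-flexible, $d_F(v)\le2\eps n^{k-1}$ for $v\notin U$, and $d_F(v)\le D-D/(2K)$ for all $v$. It follows that $|F|\le3\eps n^k$ and that
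\begin{equation}\label{room}
\text{an edge $e$ with $|e\cap U|\le1$ meets at most $D-D/(3K)$ edges of $F$.}
\end{equation}
We shall partition $F$ into $D$ small matchings of value $\pi(V)$. Give $M_c$ colour $c$, and put $\delta:=1/(100kK^3)$.

\smallskip\noindent\textbf{Step 1.}
Extend each $M_c$ to a matching $M_c\cup R_c$ of colour $c$, where $R_c$ consists of $2q$ previously uncoloured edges of each value in $\Sigma$. We require each vertex covered by $R:=\bigcup_cR_c$ to have degree at most $\delta D$ in $M\cup R$. This can be done greedily when $C$ is large. Indeed, at most $(b+2q^2)D$ edges are ever coloured, so the number of vertices to be avoided at any step is bounded in terms of $k,K,b$, and each of them lies in $D$ edges.

\smallskip\noindent\textbf{Step 2.}
Set aside $\lfloor D/(10K)\rfloor$ \emph{spare} colours. Colour the rest of $F$ properly and greedily, using neither a spare colour nor a colour that already has $\sqrt\eps n$ edges. There are at most $3\sqrt\eps n^{k-1}$ colours of the second kind. Begin with the edges having at least two vertices in $U$. Each of these meets at most $k\delta D$ edges of $R$ and $k\eps n^{k-1}$ edges of its own kind, so a colour is available by (ii). For the remaining edges a colour is available by~\eqref{room}.

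\smallskip\noindent\textbf{Step 3.}
Colour class $c$ now has value $\pi(V)+\sum_{a\in\Sigma}r_{c,a}a$ for some integers $q\le r_{c,a}<2q$. Uncolour $r_{c,a}$ edges of value $a$ in $R_c$, for all $c$ and $a$. Every colour class then has value $\pi(V)$. Since $\pi(F)=\pi(H)=D\pi(V)$, the set $Q$ of edges just uncoloured has value $0$. It has maximum degree at most $\delta D$, and it contains at least $qD$ edges of each value in $\Sigma$.

Greedily remove from $Q$ a matching with fewer than $q$ edges of each value, so that the number of remaining edges of each value is divisible by $q$. This matching has value $0$. By the Hajnal--Szemer\'edi theorem, applied to the intersection graphs, the remaining edges of each value split into matchings of size $q$. So $Q$ is partitioned into matchings of value $0$ and size at most $q^2$.

Each of these matchings meets at most $kq^2\delta D\le D/(100K)$ edges of $M\cup R$, and spare colours occur only on $M\cup R$. We can therefore give each in turn a spare colour that is absent from its vertices and has so far been used fewer than $\sqrt n$ times.

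\smallskip
Let $V_c$ be the set of vertices missed by colour $c$. Then $|V_c|\ge(1-2k\sqrt\eps)n$ and $\pi(V_c)=0$, and each $v$ lies in $D-d_F(v)=d_{H\setminus F}(v)$ of these sets. By~\eqref{room}, each edge of $H\setminus F$ lies in at least $n^{k-1}/(3K^2)$ of them. Theorem~\ref{extension}, applied to $H\setminus F$, completes the 1-factorization.
\end{proof}

\subsection{A frame for an extremal hypergraph}
We now prove Theorem~\ref{ext}. Take $\sigma,\tau$ witnessing that $H$ is $\alpha$-extremal. Let $U$ be the set of vertices of degree more than $\sqrt\alpha n^{k-1}$ in $H\triangle\cB(\sigma,\tau)$, so that $|U|\le k\sqrt\alpha n$. Redefine $\sigma$ on $U$ so as to minimize the number $m$ of wrong edges of $H$. Each vertex outside $U$ still has degree $O(\sqrt\alpha n^{k-1})$ in $H\triangle\cB(\sigma,\tau)$. Let $w(v)$ be the number of wrong edges at $v$. Changing the sign of $v$ changes $m$ to $m+D-2w(v)$, so
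\begin{equation}\label{half}
w(v)\le D/2\qquad\text{for all }v\in V.
\end{equation}

Use the classes $A,B$, and let $\Lambda$ be generated by the vectors $(j,k-j)$ with $(-1)^j=\tau$. Any one of these together with $(2,-2)$ is a basis, so $q=2k$. Right $k$-sets have value $0$. Wrong $k$-sets have value $a:=(1,-1)+\Lambda$, which has order two.

The right edges of $H$ form a $K$-flexible $k$-graph for some $K=K(k)\ge2$. Indeed, (F1) and (F2) are clear. Any vertex $u$ lies in at least $N/4$ right edges. If $u'\notin U$ belongs to the same class, then all but $O(\sqrt\alpha n^{k-1})$ of these remain right edges of $H$ when $u$ is replaced by $u'$. Concatenation now gives (F3). Since $\alpha$ is small, we have a frame as required in Lemma~\ref{completion}.

As $k\mid n$, we have $\pi(V)=\rho a$ with $\rho\in\{0,1\}$, and $\rho=1$ exactly when $\cB(\sigma,\tau)\in\Hext$. From $\pi(H)=D\pi(V)$ we get $m\equiv\rho D\pmod2$.

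Let $C:=C(k,K,0)$. If $m\ge CD$, we finish by applying Lemma~\ref{completion} with $\Sigma=\{a\}$ and empty matchings.

\subsection{Few wrong edges}
Suppose that $m<CD$. Put $\beta:=\gamma/(2k)$ and choose $\delta$ with $\alpha\ll\delta\ll\beta,1/C,1/k$. The set $W:=\{v:w(v)\ge\delta D\}$ is contained in $U$ and has size at most $kC/\delta$. Call a wrong edge \emph{light} if it avoids $W$.

\begin{claim}\label{light}
There are at least $\beta D$ light edges. If $\rho=1$ then $m\ge D$, and if $\rho=0$ then $w(v)\le m/2$ for all $v$.
\end{claim}

\begin{proof}
Let $s:=|B|-|A|$. Suppose that $|s|$ exceeds a large multiple of $\sqrt n$. By~\eqref{kraw} and~\eqref{rightdeg}, every vertex in one of the two classes lies in only $N/2-\Omega(|s|^{k-1})$ right $k$-sets. As $D\ge N/2$, this gives $m=\Omega(n|s|^{k-1})$. So in any case $|s|=O(n^{(k-2)/(k-1)})$, and~\eqref{kraw} gives $P_k(V\setminus W)=o(n^{k-1})$. The number of light edges is therefore at least
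\[
\frac{nD}k-|W|D-\frac12\binom{n-|W|}k-o(N)=\Big(\frac nk-|W|\Big)\Big(D-\frac N2\Big)-o(N).
\]
This is at least $\beta D$. If $D\ge(1/2+(k/2+\gamma)/n)N$, it is at least $D$, and the claim follows from~\eqref{half}.

Otherwise $H$ is not overfull. For $\rho=1$ this gives $m\ge D$. For $\rho=0$, changing the sign of $v$ produces a member of $\Hext$, so $m+D-2w(v)\ge D$.
\end{proof}

We shall find $D$ edge-disjoint matchings of bounded size, each with $\rho\pmod2$ wrong edges. They will cover all wrong edges and all \emph{special} edges, namely those with at least two vertices in $W$.

\smallskip\noindent\textbf{Step 1: special edges.}
Give each of the $O(n^{k-2})$ special edges $e$ its own colour. If the parity requires it, give the same colour to one unused, non-special wrong edge disjoint from $e$. We choose a light edge, with one exception. Let $v_1\in W$ maximize $w$. If $\rho=0$ and $v_1\notin e$, we choose an edge containing $v_1$ instead. These choices are possible, because $e$ meets at most $k\delta D$ light edges and, if $v_1\notin e$, only $O(n^{k-2})$ edges through $v_1$.

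There remain $D'=D-O(n^{k-2})$ colours and $m'=m-O(n^{k-2})$ wrong edges, with $m'\equiv\rho D'\pmod2$. These edges consist of disjoint \emph{stars}, one at each $v\in W$ and each of size between $\delta D/2$ and $D/2$, together with at least $\beta D/2$ light edges.

If $\rho=1$, each colour so far has exactly one wrong edge, so $m'\ge D'$. If $\rho=0$, every star has at most $m'/2$ edges. For $v_1$ this holds because exactly half of the wrong edges used so far contain $v_1$. For any other $v\in W$ we have
\[
2w(v)\le w(v)+w(v_1)\le m-\beta D+O(n^{k-2})\le m'.
\]

\smallskip\noindent\textbf{Step 2: the sizes of the colour classes.}
Choose $s\ge0$ with $s\equiv\rho\pmod2$ and $0\le h<D'$ such that $m'=sD'+2h$. Put $s_c:=s+2$ for $h$ of the remaining colours and $s_c:=s$ for the others. Then $s_c\le b:=C+3$. We distribute the $m'$ edges so that colour $c$ receives $s_c$ of them, no two from the same star. For this we apply the Gale--Ryser theorem, with a row for each star and a row of sum $1$ for each light edge.

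Its condition is clear for $j\le s$ and for $j\ge s+2$. For $j=s+1$ we need the $s+1$ largest rows to have total at most $sD'+h$. If $s\ge2$, this follows from $(s+1)D/2\le sD'$. If $s=0$, it is the bound $m'/2$ from Step 1. If $s=1$, the total is at most $D$ and at most $m'-\beta D/2+2$. It is then at most the average of these numbers, which is below $(D'+m')/2=D'+h$.

\smallskip\noindent\textbf{Step 3: removing intersections.}
Permute the colours within each star so as to minimize the number of intersecting pairs of star edges of equal colour. Suppose that an edge $e$ of the star at $v$ is in such a pair. A vertex outside $W$ lies in only $O(n^{k-2})$ star edges. So for all but $O(n^{k-2})$ edges $e'$ of the same star, $e'\setminus\{v\}$ misses the star edges with the colour of $e$, and $e\setminus\{v\}$ misses those with the colour of $e'$. Exchanging the colours of $e$ and $e'$ contradicts minimality.

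Next permute the colours of the remaining light edges so as to minimize the number of all intersecting pairs of equal colour. Any such pair contains a light edge $e$. At most $kb\delta D$ light edges meet the colour class of $e$, and at most $kb\delta D$ lie in a colour class that meets $e$. Since $2kb\delta<\beta/2$, an exchange again contradicts minimality.

\smallskip
All colour classes are now matchings of value $\pi(V)$. An uncoloured edge is right and has at most one vertex in $W$. It therefore meets at most $D/2+k\delta D+O(n^{k-2})\le2D/3$ coloured edges. Lemma~\ref{completion} with $\Sigma=\emptyset$ completes the proof of Theorem~\ref{ext}.\qed

\section{The non-extremal case and the Extension Theorem}\label{secnon}
\subsection{Proof of Theorem~\ref{nonext}}
Let $\xi\ll\alpha,1/k$, and call two vertices \emph{close} if their links share at least $\xi N$ sets. Suppose first that any two vertices either are close or have at least $\xi n$ vertices close to both. By concatenation, $H$ is $K$-flexible for some $K=K(k,\xi)$, with a single class and $\Lambda=k\Z$. Theorem~\ref{extension}, with $D$ copies of $V$, gives a 1-factorization.

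Otherwise take $u,v$ for which both alternatives fail. Then $D\le(1/2+\xi)N$, and $L(v)$ differs from the complement of $L(u)$ in $O(\xi N)$ sets. Put $\sigma(w):=1$ if $w$ is not close to $v$, and $\sigma(w):=-1$ otherwise. For all but $\xi n$ vertices $w$, the link $L(w)$ differs in $O(\xi N)$ sets from $L(u)$ if $\sigma(w)=1$, and from the complement of $L(u)$ if $\sigma(w)=-1$.

Define $f:V^k\to\{\pm1\}$ to be $1$ precisely on the orderings of edges. For a uniformly random $x\in V^k$, with probability $1-O(\xi)$ we have $f(x)=\sigma(x_1)f(u,x_2,\dots,x_k)$. So resampling the first coordinate changes $g(x):=f(x)\prod_i\sigma(x_i)$ with probability $O(\xi)$. Since $g$ is symmetric, the same holds for each coordinate. Resampling all of them in turn shows that $g$ equals some constant $\tau$ with probability $1-O(\xi)$.

Thus $|H\triangle\cB(\sigma,\tau)|=O(\xi n^k)$. Also $|\mathbb E\,\sigma(x_1)|^k\le|\mathbb Ef|+O(\xi)=O(\xi)$. So $H$ is $\alpha$-extremal, a contradiction.\qed

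\subsection{Tiles and greedy choices}
The rest of this section proves Theorem~\ref{extension}. The word ``bounded'' and all implicit constants refer to functions of $k$ and $K$ only, and $\eps$ is chosen after all of these. We call the elements of $\cC$ \emph{colours}. By (a)--(c), we have $n^{k-1}/K\le|\cC|\le n^{k-1}$. Put
\[
\mathcal E:=H\cup\{(v,c):c\in\cC,\ v\in V_c\}.
\]
For an edge $e\subseteq V_c$, the \emph{tile} $\langle e,c\rangle$ is the set $\{e\}\cup(e\times\{c\})\subseteq\mathcal E$. A set is \emph{tileable} if it is a disjoint union of tiles. We must show that $\mathcal E$ is tileable.

Let $G$ be the group of all $(x,y)\in\Z^V\times\Gamma^{\cC}$ with $\pi(x)=\sum_cy_c$. The \emph{norm} of $(x,y)$ is $\sum_v|x_v|+|\{c:y_c\ne0\}|$. Define $\phi:\mathcal E\to G$ by
\[
\phi(e):=(-e,0),\qquad\phi(v,c):=(v,\pi(v)\mathbf 1_c),
\]
and extend $\phi$ additively to subsets. A set $Q$ is \emph{divisible} if $\phi(Q)=0$. Every tile is divisible, and so is $\mathcal E$, by (a) and (b).

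Vertices and colours are called \emph{sites}. The sites of an element of $\mathcal E$ are those occurring in it, and the sites of an element of $G$ are those in its support. A vertex has \emph{capacity} $\kappa(v):=n^{k-1}$, and a colour has capacity $\kappa(c):=n$. A subset of $\mathcal E$, or a list of objects having sites, is \emph{$\theta$-sparse} if each site $s$ occurs in at most $\theta\kappa(s)$ of its members. A set of sites is \emph{$\theta$-small} if its total capacity is at most $\theta n^k$.

Let $\mathcal A$ be a family of subsets of $\mathcal E$, and let $R$ be a non-empty set of sites, the \emph{roots}. We call $\mathcal A$ \emph{$(b,\gamma)$-plentiful} if, for every $\gamma$-sparse $Z\subseteq\mathcal E$ and every $\gamma$-small set $Y$, some member of $\mathcal A$ has size at most $b$, is disjoint from $Z$, and has no site in $Y\setminus R$. We say simply \emph{plentiful} if $b$ and $1/\gamma$ are bounded.

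\begin{lemma}\label{greedy}
Let $\mathcal A_1,\dots,\mathcal A_m$ be $(b,\gamma)$-plentiful families whose root sets form a $\theta$-sparse list, where $\theta\ge1/n$ and $\gamma\le1$. Suppose that $\theta':=4kb^2\theta/\gamma\le\gamma/2$, and let $Z_0\subseteq\mathcal E$ be $(\gamma/2)$-sparse. Then there are pairwise disjoint sets $A_i\in\mathcal A_i$ of size at most $b$ whose union is $\theta'$-sparse and disjoint from $Z_0$.
\end{lemma}

\begin{proof}
The total capacity is at most $2n^k$, so $m\le2\theta n^k$. Choose the sets in turn. At each step let $Z$ be the union of $Z_0$ and the earlier sets. Let $Y$ consist of the sites $s$ that are non-root sites of at least $2kb\theta\kappa(s)/\gamma$ earlier sets. Each set has at most $kb$ sites, so $Y$ is $\gamma$-small. A site $s$ is then used by at most $(\theta+2kb\theta/\gamma)\kappa(s)+1$ sets. Hence their union stays $\theta'$-sparse, and $Z$ stays $\gamma$-sparse.
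\end{proof}

\subsection{Local absorbers}
\begin{lemma}\label{matchings}
Let $S^+,S^-$ be disjoint vertex sets of bounded size with $\pi(S^+)=\pi(S^-)$, and let $\gamma>0$ be a sufficiently small constant. Forbid any $\gamma n$ vertices outside $S^+\cup S^-$, and any set of edges with maximum degree at most $\gamma n^{k-1}$. Then $H$ has edge-disjoint matchings $M^+,M^-$ of bounded size that use nothing forbidden and satisfy $V(M^+)-V(M^-)=S^+-S^-$ in $\Z^V$.
\end{lemma}

\begin{proof}
The index vector of $S^+-S^-$ is an integer combination of the vectors in (F2). The coefficients can be taken bounded, since only boundedly many cases arise. So we can choose matchings $E^+,E^-$ that use nothing forbidden, are vertex-disjoint from each other and from $S^+\cup S^-$, and are such that $S^+\cup V(E^-)$ and $S^-\cup V(E^+)$ have the same index vector.

Pair each vertex $u$ of the first set with a vertex $v$ of the same class in the second. For each pair take a set $S$ as in the definition of reachability, avoiding all earlier and all forbidden vertices, such that neither $S\cup\{u\}$ nor $S\cup\{v\}$ contains a forbidden edge. These requirements exclude only $O(\gamma n^t)$ sets. Add the perfect matching of $S\cup\{u\}$ to $E^+$ and that of $S\cup\{v\}$ to $E^-$. Finally, delete the edges common to the two matchings.
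\end{proof}

Suppose that $c\ne c'$ and that both matchings lie in $V_c\cap V_{c'}$. The set
\[
M^+\cup M^-\cup\big((V(M^+)\cap V(M^-))\times\{c,c'\}\big)
\]
is called an \emph{$(S^+,S^-;c,c')$-switch}. It can be tiled together with $(S^+\times\{c\})\cup(S^-\times\{c'\})$, by colouring $M^+$ with $c$ and $M^-$ with $c'$. We then say that the switch is \emph{on}. With the colours exchanged it is \emph{off}, and it covers $(S^+\times\{c'\})\cup(S^-\times\{c\})$ instead.

\begin{lemma}\label{local}
\leavevmode
\begin{itemize}
\item[(i)] Let $Q\ne\emptyset$ be a divisible set of bounded size. The sets $A\subseteq\mathcal E\setminus Q$ such that both $A$ and $A\cup Q$ are tileable form a plentiful family, rooted at the sites of $Q$.
\item[(ii)] Let $g\in G\setminus\{0\}$ have bounded norm. The sets $A\subseteq\mathcal E$ with $\phi(A)=g$ form a plentiful family, rooted at the sites of $g$.
\end{itemize}
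\end{lemma}

\begin{proof}
Let $Z$ be $\gamma$-sparse and let $Y$ be $\gamma$-small. A \emph{new} site is one that lies outside $Y$, is not a root, and has not yet been used. We also require a new vertex $w$ to satisfy $(w,c)\in\mathcal E\setminus Z$ for each of the boundedly many colours $c$ in use. This excludes $O((\gamma+\eps)n)$ vertices.

(i) Let $(v_j,c_j)$, $j\in J$, be the pairs in $Q$. By divisibility, the incidences between vertices and edges of $Q$ can be listed as $v_j\in e_j$, $j\in J$. For each edge $e\in Q$, use (c) to choose a new colour $c_e$ with $e\times\{c_e\}\subseteq\mathcal E\setminus Z$. Write $c'_j:=c_{e_j}$. Choose one more new colour $c_*$, and for each $j$ a new vertex $w_j$ in the class of $v_j$.

The sets $W_c:=\{w_j:c_j=c\}$ and $W_e:=\{w_j:e_j=e\}$ have value $0$. By Lemma~\ref{matchings} we can choose the following disjoint switches outside $Z$, with all further vertices new:
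\begin{itemize}
\item a $(\{v_j\},\{w_j\};c_j,c'_j)$-switch for each $j$;
\item a $(W_c,\emptyset;c,c_*)$-switch for each colour $c$ occurring in $Q$;
\item a $(W_e,\emptyset;c_*,c_e)$-switch for each edge $e\in Q$.
\end{itemize}
Let $A$ consist of these switches and all the pairs $(v_j,c'_j)$, $(w_j,c_j)$, $(w_j,c'_j)$, $(w_j,c_*)$. Turning every switch off tiles $A$. Turning every switch on, and adding the tiles $\langle e,c_e\rangle$, tiles $A\cup Q$.

(ii) Let $g=(x,y)$. We first write $g$ as a sum of boundedly many terms $\pm\phi(z)$, where the $z$ are distinct pairs outside $Z$. For each $v$ take $|x_v|$ pairs $(v,c)\in\mathcal E\setminus Z$ with new colours $c$, each with the sign of $x_v$. What remains of $g$ has the form $(0,y')$ with $\sum_cy'_c=0$. Choose a new colour $c_*$. For each $c$ with $y'_c\ne0$, choose at most $q$ new vertices $w$ whose values sum to $y'_c$, and take the terms $\phi(w,c)-\phi(w,c_*)$. This gives the required sum.

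For a positive term put $z$ into $A$. For a negative term $z=(v,c)$, choose an edge $e\notin Z$ through $v$ whose other vertices are new, and put $\langle e,c\rangle\setminus\{z\}$ into $A$.
\end{proof}

\subsection{One absorber for all leftovers}
We work in the free abelian group on symbols $[g]$, $g\in G\setminus\{0\}$, and put $[0]:=0$. A \emph{relation} is a non-zero sum $\sum_i\pm[g_i]$ of boundedly many terms, in which the $g_i$ have bounded norm and $\sum_i\pm g_i=0$ in $G$. Its sites are those of the $g_i$.

\begin{lemma}\label{relations}
Let $X\subseteq\mathcal E$ be $\theta$-sparse, where $\theta\ge n^{-1/2}$. There is an $O(\theta)$-sparse list of relations such that, for every divisible $L\subseteq X$, the element $\sum_{z\in L}[\phi(z)]$ is the sum of a sublist.
\end{lemma}

\begin{proof}
Regard $\mathcal L:=\{x\in\Z^V:\pi(x)=0\}$ as a subgroup of $G$. Put $m:=\lfloor\sqrt{n/K}\rfloor$. Divide each class as evenly as possible into $m$ ordered \emph{rows}; each has between $m$ and $O(m)$ vertices. For $i,j\le m$, let $h_{ij}(v)$ be the $j$th vertex in the $i$th row of the class of $v$. Extend $h_{ij}$ linearly to $\Z^V$. These $m^2$ maps preserve values, and we call them \emph{hubs}. Let $\cT\subseteq\mathcal L$ consist of
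\begin{itemize}
\item the vectors $u-v$, where $u\ne v$ lie in the same row, or in the same position of two rows of one class;
\item the vectors $h(S)$, where $h$ is a hub, $1\le|S|\le\max\{k,q\}$ and $\pi(S)=0$.
\end{itemize}
Then $|\cT|=O(n^{3/2})$.

Assign a hub $h_c$ to each colour $c$, as evenly as possible. Do the same for the edges $e\in X$, and for a pair $z=(v,c)$ put $h_z:=h_c$. Each hub serves $O(n^{k-2})$ colours and $O(\theta n^{k-1})$ elements of $X$. We have
\[
\phi(e)=-h_e(e)-\sum_{v\in e}(v-h_e(v)),\qquad\phi(v,c)=t(v,c)+(v-h_c(v)),
\]
where $t(v,c):=(h_c(v),\pi(v)\mathbf 1_c)$ depends only on $c$ and the class of $v$. The list has four parts. Zero expressions are omitted from it.

\smallskip\noindent\textbf{(R1)}
For each $z\in X$ choose $j\le m$ independently and uniformly at random. If a vertex $v$ of $z$ lies in row $i$ and $h_z=h_{i'j'}$, then the sequence
\[
v,\quad h_{ij}(v),\quad h_{i'j}(v),\quad h_{i'j'}(v)
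\]
expresses $v-h_z(v)$ as a sum of at most three members of $\cT$. Include the relation obtained by substituting these expressions into the formula for $\phi(z)$. Any given row number occurs as $i$ or $i'$ for $O(m\theta n^{k-1})$ elements $z$. By Chernoff's inequality, we may therefore assume that these relations form an $O(\theta)$-sparse list.

\smallskip\noindent\textbf{(R2)}
For each colour $c$ there are boundedly many different relations
\[
\sum_{v\in S}[t(v,c)]-[h_c(S)],\qquad1\le|S|\le q,\quad\pi(S)=0.
\]
Include $\lceil\theta n\rceil$ copies of each. This part is also $O(\theta)$-sparse.

\smallskip\noindent\textbf{(R3)}
For $x\in\cT$, let $m_x$ be the number of occurrences of $\pm[x]$ in (R1) and (R2). Include $m_x$ copies of $q[x]-\sum_vx_v[qv]$, and as many of its negative. This part is $O(\theta)$-sparse because the first two are.

\smallskip\noindent\textbf{(R4)}
The lattice $\mathcal L$ has a basis consisting of the non-zero vectors $v-h_{11}(v)$ and boundedly many vectors of bounded norm supported on the vertices $h_{11}(v)$. For $x\in\mathcal L$ of bounded norm, expansion in this basis gives a relation $R_x$. Include $q$ copies of each of $\pm R_x$ for $x\in\cT$, and $\sum_{x\in\cT}|x_v|$ copies of each of $\pm R_{qv}$ for $v\in V$. These relations have only vertex sites, and their total number is $O(n^{3/2})=O(\theta n^{k-1})$.

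\smallskip
Now let $L\subseteq X$ be divisible. From $\sum_{z\in L}[\phi(z)]$ subtract the relations (R1) with $z\in L$. For each $c$, the set $\{v:(v,c)\in L\}$ splits into at most $\theta n$ sets of value $0$ and size at most $q$. Subtracting the corresponding relations (R2) leaves $\sum_{x\in\cT}a_x[x]$ with $|a_x|\le m_x$. Using (R3), we reduce this to
\[
\sum_{x\in\cT}a'_x[x]+\sum_{v\in V}b_v[qv],\qquad|a'_x|<q.
\]
This expression evaluates to $\phi(L)=0$. Hence $qb_v=-\sum_xa'_xx_v$, and so $|b_v|\le\sum_x|x_v|$. Using (R4), we reduce it to a combination of the symbols of basis vectors. That combination also evaluates to zero, so all its coefficients vanish.
\end{proof}

\begin{lemma}[Absorbing Lemma]\label{absorb}
Let $X\subseteq\mathcal E$ be $\theta$-sparse, where $n^{-1/2}\le\theta=o(1)$. There is an $O(\theta)$-sparse set $T\subseteq\mathcal E\setminus X$ such that $T\cup L$ is tileable for every divisible $L\subseteq X$.
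\end{lemma}

\begin{proof}
Take the list from Lemma~\ref{relations}. For each $g$, take a digraph from Theorem~\ref{super} and delete surplus inputs or outputs, so that
\begin{itemize}
\item its inputs correspond to the elements $z\in X$ with $\phi(z)=g$ and to the terms $-[g]$ in the list;
\item its outputs correspond to the terms $+[g]$ in the list.
\end{itemize}
Its number of nodes is linear in the number of these inputs and outputs.

To each node $x$ that is not an output we attach a set $Y_x^+$ with $\phi(Y_x^+)=g$. To each node $x$ that is not an input we attach a set $Y_x^-$ with $\phi(Y_x^-)=-g$. For the input corresponding to $z\in X$ we take $Y_x^+=\{z\}$. By Lemmas~\ref{local}(ii) and~\ref{greedy}, all the attached sets, over all $g$, can be chosen pairwise disjoint, of bounded size, and with $O(\theta)$-sparse union.

The following divisible sets are called \emph{pieces}:
\begin{itemize}
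\item $Y_x^+\cup Y_y^-$, for each arc $xy$;
\item $Y_x^+\cup Y_x^-$, for each node $x$ that is neither an input nor an output;
\item for each relation, the union of the sets attached to its terms.
\end{itemize}
Each element lies in boundedly many pieces, so the list of pieces is $O(\theta)$-sparse. By Lemmas~\ref{local}(i) and~\ref{greedy}, we can choose for each piece $Q$ a set $A_Q$ such that $A_Q$ and $A_Q\cup Q$ are tileable. These sets can be taken disjoint from each other and from the attached sets, and with $O(\theta)$-sparse union. Let $T$ be the union of all the $A_Q$ and all the attached sets, with $X$ removed.

Let $L\subseteq X$ be divisible, and take the sublist given by Lemma~\ref{relations}. In each digraph, $L$ and this sublist select equally many inputs and outputs. Join them by disjoint paths. Now take the pieces of the arcs on these paths, of the internal nodes off the paths, and of the relations outside the sublist. These pieces partition $(T\cup L)\setminus\bigcup_QA_Q$. Tile $A_Q\cup Q$ for each of them, and tile $A_Q$ for every other piece.
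\end{proof}

\subsection{Proof of Theorem~\ref{extension}}
Put $\eta:=1/(100(k+1)^2)$ and $p:=n^{-\eta/(10k)}$.

\smallskip\noindent\textbf{Step 1: a reserve.}
Put each element of $\mathcal E$ into $X$ independently with probability $p$. With high probability,
\begin{itemize}
\item[(X1)] $X$ is $3p$-sparse;
\item[(X2)] at each vertex, the numbers of edges and of pairs in $X$ differ by at most $n^{k-3/2}$;
\item[(X3)] each $z\in\mathcal E$ lies in $\Omega(p^kn^{k-1})$ tiles whose other elements all belong to $X$.
\end{itemize}
All of this follows from (b), (c) and Chernoff's inequality, except for (X3) when $z=(v,c)$. In that case $v$ lies in $\Omega(n^{k-1})$ edges inside $V_c$. Expose the pairs of colour $c$ first. By McDiarmid's inequality, with probability $1-\exp(-\Omega(p^{2k}n))$ there are $\Omega(p^{k-1}n^{k-1})$ such edges $e$ with $(e\setminus\{v\})\times\{c\}\subseteq X$. Then expose the edges and use Chernoff's inequality.

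Fix such an $X$ and take $T$ from Lemma~\ref{absorb}. Taking $L=\emptyset$ shows that $T$ is tileable, and hence divisible. Let $\mathcal E':=\mathcal E\setminus(X\cup T)$, $H':=H\cap\mathcal E'$ and $V'_c:=\{v:(v,c)\in\mathcal E'\}$. For $S\subseteq V$, let $r(S)$ count the colours $c$ with $S\subseteq V'_c$. Then $|V'_c|\ge(1-2\eps)n$, and
\begin{equation}\label{balance}
r(e)\ge\frac{n^{k-1}}{2K}\quad(e\in H'),\qquad\frac{d_{H'}(v)}{r(v)}=1+O(n^{-1/2})\quad(v\in V).
\end{equation}

\smallskip\noindent\textbf{Step 2: a fractional tiling of $\mathcal E'$.}
Give each tile $\langle e,c\rangle\subseteq\mathcal E'$ weight $1/r(e)$. The total weight at each edge is $1$. Let $\lambda(v,c)$ be the total weight at the pair $(v,c)\in\mathcal E'$, so that $\sum_c\lambda(v,c)=d_{H'}(v)$.

At most $2\sqrt\eps n$ vertices are missed by more than $\sqrt\eps n^{k-1}$ of the sets $V'_c$. So, given $(v,c)\in\mathcal E'$, all but $O(\sqrt\eps n^{k-1})$ edges $e\in H'$ through $v$ lie in $V'_c$ and satisfy $r(e)=(1+O(\sqrt\eps))r(v)$. By~\eqref{balance}, we get $\lambda(v,c)=1+O(\sqrt\eps)$. We now reduce this error.

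\begin{claim}
Let $c\ne c'$ and $S:=V'_c\cap V'_{c'}$. There are functions $y_v^{c,c'}:H'[S]\to\mathbb R$, $v\in S$, such that $\sum_ey_v^{c,c'}(e)\,e=v$ in $\mathbb R^V$ for each $v$, and $\sum_v|y_v^{c,c'}(e)|=O(n^{1-k})$ for each $e$.
\end{claim}

\begin{proof}
Consider the sets of edges of $H[S]$ of which $v$ is a linear combination with bounded coefficients. They form a plentiful family rooted at $v$. To see this, choose new vertices $w_1,\dots,w_q\in S$ in the class of $v$, and apply Lemma~\ref{matchings} to each of the $q+1$ brackets in
\[
qv=(v-w_1)+\dots+(v-w_q)+(w_1+\dots+w_q).
\]
Apply Lemma~\ref{greedy} with $Z_0=X\cup T$ and a small constant $\theta$. It gives $\lfloor\theta n^{k-1}\rfloor$ such sets for every $v\in S$, all pairwise disjoint. Let $y_v^{c,c'}$ be the average of the linear combinations belonging to $v$.
\end{proof}

For all ordered pairs $c\ne c'$, all $v\in V'_c\cap V'_{c'}$ and all $e$, move the possibly negative weight
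\[
\frac{\lambda(v,c)-1}{r(v)}\,y_v^{c,c'}(e)
\]
from $\langle e,c\rangle$ to $\langle e,c'\rangle$. The total at each edge remains $1$. The total at $(v,c)$ becomes the average of the numbers $\lambda(v,\cdot)$, namely $d_{H'}(v)/r(v)$. The weight of each tile changes by $O(\sqrt\eps n^{1-k})$, and it was initially at least $n^{1-k}$. So all tile weights are positive and $O(n^{1-k})$, and every element of $\mathcal E'$ has total weight $1+O(n^{-1/2})$.

\smallskip\noindent\textbf{Step 3: an almost perfect tiling.}
Form a $(k+1)$-graph on $\mathcal E'$ by selecting each tile independently, with probability $n^{1/2}$ times its weight. Two elements lie together in at most $n^{k-2}$ tiles. So with high probability all degrees are $(1\pm n^{-1/5})n^{1/2}$, and any two elements lie in at most $\log n$ selected tiles.

Apply Theorem~\ref{nibble} with $\Delta=(1+n^{-1/5})n^{1/2}$. For each site $s$, use the weight function that counts the elements of a tile having $s$ as a site. Its total is large enough, since $s$ occurs in at least $n/2$ elements of $\mathcal E'$. We obtain disjoint tiles covering all of $\mathcal E'$ except an $n^{-\eta/3}$-sparse set $L_0$.

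\smallskip\noindent\textbf{Step 4: finishing.}
For $z\in L_0$, consider the $k$-subsets of $X$ that form a tile with $z$, rooted at the sites of $z$. A $\gamma$-sparse set and a $\gamma$-small set together exclude at most $(k+1)\gamma n^{k-1}$ of them. By (X3), this family is $(k,\gamma)$-plentiful for some $\gamma=\Omega(p^k)$. Since $n^{-\eta/3}=o(p^{2k})$, Lemma~\ref{greedy} covers $L_0$ by disjoint tiles whose other elements lie in $X$.

What remains of $\mathcal E$ is $T\cup L$ for some $L\subseteq X$. The set $L$ is divisible, because $\mathcal E$, $T$ and all tiles are. By Lemma~\ref{absorb}, $T\cup L$ is tileable.\qed

\section{Proof of Theorem~\ref{algorithm}}\label{secalg}
\subsection{Partitions into short matchings}
The next lemma combines a decomposition in the spirit of spread approximations~\cite{KZ} with the rounding method of Beck and Fiala~\cite{BF}.

\begin{lemma}\label{short}
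Fix $k$, $b\ge1$, a finite abelian group and an element $g$ of it. Given $D\le n^k$ and a $k$-graph $F$ on $n$ vertices whose edges are labelled by group elements, one can decide in polynomial time whether $F$ can be partitioned into $D$ possibly empty matchings, each with at most $b$ edges and with label sum $g$.
\end{lemma}

\begin{proof}
Put $\delta:=1/(4bk)$. Call a family of sets \emph{spread} over a set $S$ if every member contains $S$ and each other point lies in at most a $\delta$-fraction of the members. We claim that every family of $s$-sets splits into $O_{s,\delta}(1)$ spread families. This is trivial for $s=0$. For $s\ge1$, take a maximal subfamily $\mathcal F$ that is spread over $\emptyset$. If $\mathcal F$ is empty, there are no $1/\delta$ disjoint members, so at most $s/\delta$ points meet all members. Otherwise, each member outside $\mathcal F$ contains a point of degree at least $\lfloor\delta|\mathcal F|\rfloor\ge\delta|\mathcal F|/2$ in $\mathcal F$, and there are at most $2s/\delta$ such points. In either case, group the remaining members by one of these points, delete that point, and use induction.

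A \emph{pattern} $P$ consists of a number $N_P\le D$, labels $g_1,\dots,g_j$ with $0\le j\le b$ and sum $g$, and disjoint vertex sets $S_1,\dots,S_j$ of size at most $k$. Suppose that the required partition exists. Encode each of its matchings $(e_1,\dots,e_j)$ as the set $\{(v,i):v\in e_i\}$, and apply the claim separately for each sequence of labels. The matchings split into at most $t$ families, where $t$ is a constant. Each family has a pattern $P$, in the following sense. It has $N_P$ members; in each member $e_i$ has label $g_i$ and contains $S_i$; and each $v\notin S_i$ lies in $e_i$ for at most $\delta N_P$ members.

Put $N_0:=(4k+4bt)/\delta$. The algorithm tries every choice of at most $tN_0$ edge-disjoint matchings of the required kind and at most $t$ patterns with $N_P\ge N_0$, accounting for $D$ matchings in all. There are polynomially many choices. For each remaining edge $e$, introduce a variable $x(e,P,i)\ge0$ whenever $e$ has label $g_i$ and $e\cap(S_1\cup\dots\cup S_j)=S_i$. The algorithm accepts if for some choice the linear system
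\[
\sum_{P,i}x(e,P,i)=1,\qquad\sum_ex(e,P,i)=N_P,\qquad\sum_{e\ni v}x(e,P,i)\le\delta N_P\quad(v\notin S_i)
\]
is feasible. By the previous paragraph, it accepts if the partition exists.

Conversely, take a solution of the system, and suppose that it has $f>4bt$ non-integral variables. These occur in at most $f/2$ constraints of the first kind and in fewer than $f/4$ of the second. Fewer than $f/4$ constraints of the third kind contain more than $4k$ of them. So we can move these variables, keeping the left sides of all the constraints just counted fixed, until one more variable becomes $0$ or $1$. Repeat this until $f\le4bt$. Then round the rest while preserving all equations, using the integrality of transportation polytopes. Each left side of the third kind increases by at most $4k+4bt\le\delta N_P$ in total.

The remaining edges are now partitioned into sets $E(P,i)$ of size $N_P$, in which each vertex outside $S_i$ has degree at most $2\delta N_P$. For each $P$, we build $N_P$ matchings by distributing $E(P,1),E(P,2),\dots$ in turn. At each stage a partial matching meets at most $2bk\delta N_P=N_P/2$ of the new edges, and a new edge meets at most $N_P/2$ partial matchings. Hall's theorem therefore extends every partial matching by one edge.
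\end{proof}

\subsection{Finding a frame}
Let $H$ be $D$-regular with $\delta_{k-1}(H)\ge\gamma n$. Small $n$ can be handled by exhaustive search, so assume that $n$ is large. For each $v$ there are at least $D(\gamma n-1)=\Omega(n^k)$ pairs $(S,w)$ with $w\ne v$ and $S\in L(v)\cap L(w)$. Hence Lemma~\ref{partition} applies. It gives a constant $K_0$ and a partition with a bounded number $d$ of classes.

Fix constants $1/K_0\gg\mu_1\gg\mu_2\gg\cdots$. Since there are boundedly many index vectors, we can find a bounded $i$ such that each index vector belongs either to at least $\mu_in^k$ edges or to at most $\mu_{i+1}n^k$ edges. Call the vectors of the first kind, and their edges, \emph{common}. Let $\Lambda$ be generated by the common vectors.

By the codegree condition, for each class $j$ some common vector has $j$th coordinate at least $k-1$. Suppose that $y\in\mathbb R^d$ is orthogonal to $\Lambda$, and choose $j$ with $|y_j|$ largest. Then $(k-1)y_j+y_{j'}=0$ for some $j'$, so $y=0$. Thus $\Gamma$ is finite, and its order is bounded in terms of $k$ and $d$.

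Let $U$ be the set of vertices lying in more than $\sqrt{\mu_{i+1}}\,n^{k-1}$ edges that are not common. Then $|U|=O(\sqrt{\mu_{i+1}}\,n)$. Two vertices outside $U$ in the same class are $2K_0$-reachable using only common edges that avoid $U$. For $v\in U$, at least half of the pairs $(S,w)$ above are such that $S\cup\{w\}$ is a common edge avoiding $U$. Move $v$ to a class that contains $w$ for at least a $1/d$ fraction of these pairs. For each such pair, $S\cup\{v\}$ now has value $0$.

By concatenation, the edges of value $0$ form a $K$-flexible $k$-graph, where $K$ depends on $\mu_i$ but not on $\mu_{i+1}$. So we have a $(K,\eps)$-frame, with $\eps$ as small as Lemma~\ref{completion} requires and with $\eps<1/(10kK^2)$.

\subsection{The algorithm}
Put $\delta:=1/(10kK)$ and $C_0:=1$, and define
\[
b_j:=\lceil4KC_j+kKC_j/\delta+2K\rceil,\qquad C_{j+1}:=C_j+C(k,K,b_j).
\]
Find $j\le K$ such that every non-zero element of $\Gamma$ is the value either of at most $C_jD$ edges or of at least $C_{j+1}D$ edges. Let $\Sigma$ consist of the elements of the second kind, and put $\Gamma_0:=\langle\Sigma\rangle$. At most $KC_jD$ edges have value outside $\Gamma_0$. Let $W$ be the set of vertices lying in at least $\delta D$ of these edges. Then $W\subseteq U$ and $|W|\le kKC_j/\delta$. Put
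\[
F^*:=\{e\in H:\pi(e)\notin\Gamma_0\text{ or }|e\cap W|\ge2\}.
\]
We have $|F^*|\le2KC_jD$. All degrees in $F^*$ are at most $D-D/K$, and those outside $W$ are at most $2\delta D$. Theorem~\ref{algorithm} now follows from the next claim and Lemma~\ref{short}, applied in the group $\Gamma/\Gamma_0$.

\begin{claim}
$H$ has a 1-factorization if and only if $F^*$ can be partitioned into $D$ matchings, each with at most $b_j$ edges and with value in $\pi(V)+\Gamma_0$.
\end{claim}

\begin{proof}
An edge outside $F^*$ meets at most $D-D/K+2k\delta D\le D-D/(2K)$ edges of $F^*$. So such a partition gives a 1-factorization by Lemma~\ref{completion}.

Conversely, a 1-factorization restricts to a partition of $F^*$ into $D$ matchings with values in $\pi(V)+\Gamma_0$. Among all such partitions, take one that minimizes the sum of the squares of the sizes. Suppose that some matching has more than $b_j$ edges. It contains a non-empty set $Q$ of at most $K$ edges that avoids $W$ and has value $0$. At most $2kK\delta D=D/5$ matchings meet $V(Q)$, while at least $D/2$ matchings have at most $4KC_j$ edges. Moving $Q$ to a matching of the latter kind that avoids $V(Q)$ contradicts minimality.
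\end{proof}

\appendix
\section{Constructions}
Here we prove the lower bounds in~\eqref{value} and~\eqref{covalue}, and justify the remark after Theorem~\ref{main}. The \emph{type} of a $k$-set $e$ is $|e\cap A|$. Let $J$ be a random wrong type, equal to $j$ with probability $\binom kj2^{1-k}$. It is a sum of $k$ uniform bits, any $k-1$ of which are independent. So $J-k/2$ has mean $0$ and variance $k/4$, and its third moment is $0$ when $k\ge4$.

\begin{lemma}\label{regularize}
Fix $\eta>0$, and let $\cB(\sigma,\tau)\in\Hext$ with $|A|=(1/2+o(1))n$. Let $G$ be a $k$-graph on $V$ all of whose degrees are $D_1+o(n^{k-2})$, where $D_1=(1/2+o(1))N$. Suppose that $G$ has at most $(1-\eta)D_1$ wrong edges, with $O(n^{k-2})$ at each vertex. Then $\delta^*(n,k,\ell)\ge\delta_\ell(G)$ for large $n$.
\end{lemma}

\begin{proof}
Put $D:=\lfloor(1+\eta/n)D_1\rfloor$ and $r(v):=D-d_G(v)$. The integer $m:=\sum_vr(v)/k$ equals $(1+o(1))\eta D_1/k$. It suffices to add $m$ wrong edges with degrees $r(v)$, since the result is regular and overfull.

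We need $\sum_{v\in A}r(v)\equiv jm\pmod2$ for the wrong types $j$. If this fails, delete a right edge and add a new wrong edge through each of its $(k-1)$-subsets; almost every right edge allows this. This corrects the parity and decreases no $\ell$-degree.

Take $m$ empty $k$-tuples, of which $(\mathbb P(J=j)+o(1))m$ have their first $j$ places reserved for $A$ and the others for $B$. By changing $o(m)$ types by $\pm2$, we can arrange that exactly $\sum_{v\in A}r(v)$ places are reserved for $A$. Fill the places so that each $v$ occurs $r(v)$ times. Call a tuple \emph{bad} if it repeats a vertex, or coincides as a set with an edge of $G$ or with another tuple. Choose a filling with fewest bad tuples.

If some tuple is bad, pick $k-1$ random tuples of its type. Shift the columns of the resulting $k\times k$ array cyclically, so that each new tuple takes one entry from each old tuple. A new tuple consists of one fixed vertex and $k-1$ independent random vertices, each taking any given value with probability $O(1/n)$. The fixed vertex lies in $O(n^{k-2})$ wrong edges and tuples. So with probability $1-O(1/n)$ the old tuples are distinct and no new tuple is bad. This contradicts minimality.
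\end{proof}

\subsection*{The case $\ell\le k-2$}
Take $\tau=1$ and $|A|$ odd, with $|B|-|A|=\sqrt n+O(1)$. By~\eqref{kraw} and~\eqref{rightdeg}, each $j$-set with $1\le j\le k-2$ lies in $\frac12\binom{n-j}{k-j}+o(n^{k-j-1})$ right $k$-sets. Let $G$ contain all right $k$-sets, and each wrong $k$-set independently with probability $(1-2\eta)k/n$. By Chernoff's inequality, with high probability $G$ satisfies the hypotheses of Lemma~\ref{regularize} and
\[
\delta_\ell(G)=\Big(\frac12+\frac{(1-2\eta)k+o(1)}{2n}\Big)\binom{n-\ell}{k-\ell}.
\]
Since $\eta$ can be arbitrarily small, this proves~\eqref{value}.

\subsection*{The case $\ell=k-1$}
Put $d:=\lfloor(n-k+1)/2\rfloor$. Take $\tau=-1$ if $k=4$, and $\tau=1$ otherwise. Choose $|A|\in\{\lceil n/2\rceil-1,\lceil n/2\rceil\}$ so that $\cB(\sigma,\tau)\in\Hext$. Number the vertices of each class consecutively.

Let $A'\subseteq A$ and $B'\subseteq B$ be intervals of length $\Omega(n)$ whose lengths differ by $O(1)$, and let $M$ be the smaller length. Take all $k$-sets of type $j$ in $A'\cup B'$ whose numbers have a prescribed sum modulo $M$. They cover every $(k-1)$-subset of a set of type $j$ in $A'\cup B'$, unless the vertex needed to complete it already belongs to it. Each vertex lies in $O(n^{k-3})$ such exceptions. We cover the exceptions by further sets of type $j$, spreading the added vertices evenly, and call the result a \emph{layer}. At each vertex, a layer contains a $(1+o(1))/M$ fraction of the sets of type $j$ in $A'\cup B'$. Each residue corresponds to only $O(1)$ integer sums, so any bounded number of layers can be chosen edge-disjoint.

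Suppose first that $k\ge4$, and take reals $p_j\ge0$. Form $G$ from $\cB(\sigma,\tau)$ by adding, for each wrong type $j$, first $\lfloor p_j\rfloor$ layers on $A\cup B$, and then each set of type $j$ with probability $2(p_j-\lfloor p_j\rfloor)/n$. A $(k-1)$-subset of a wrong set of type $j$ lies in $|A|-j$ right sets if the omitted vertex is in $B$, and in $|B|-k+j$ right sets otherwise. Hence $\delta_{k-1}(G)\ge d$ provided that
\begin{equation}\label{need}
p_j\ge d-|A|+j\quad(j<k),\qquad p_j\ge d-|B|+k-j\quad(j>0).
\end{equation}
Each vertex lies in $N/2+o(n^{k-2})$ right sets. With high probability $G$ has $(\mathbb Ep_J+o(1))N/k$ wrong edges, and if $\mathbb E[p_J(J-k/2)]=0$, then the numbers of wrong edges at any two vertices differ by $o(n^{k-2})$. So Lemma~\ref{regularize} applies if this expectation vanishes and $\mathbb Ep_J<k/2$.

For $k=4$ all these conditions hold with $p_j=1$, and for $k=5$ they hold with $p_j=2$. For $k\ge6$ take
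\[
p_j:=\frac32+\frac{\sqrt k}4+\frac{(j-k/2)^2}{\sqrt k}\ \ge\ \frac32+|j-k/2|.
\]
This satisfies~\eqref{need}. The moments of $J$ give $\mathbb E[p_J(J-k/2)]=0$ and $\mathbb Ep_J=(3+\sqrt k)/2<k/2$.

Now let $k=3$. In $\cB(\sigma,1)$ the degrees are $n^2/4-n/2+O(1)$ on $A$ and $n^2/4-n+O(1)$ on $B$. Add a layer of type $1$ on $A\cup B$. Split $A$ and $B$ into intervals $A_1,A_2,B_1,B_2$ of length $n/4+O(1)$. On each $A_i\cup B_i$ add another layer of type $1$, and delete the triples of type $2$ whose numbers sum to $0$ modulo $\max\{|A_i|,|B_i|\}$. Each pair loses at most one edge, so the minimum codegree is at least $\min\{|A|,|B|-1\}\ge d$. All degrees are now $n^2/4-3n/8+o(n)$, and there are $(3/16+o(1))n^2$ wrong edges. Lemma~\ref{regularize} completes the proof of~\eqref{covalue}.

\subsection*{The density condition in Theorem~\ref{main}}
Let $k\ge4$ be even, let $2k\mid n$, and take $|A|=|B|$ and $\tau=1$. Then $\cB(\sigma,1)$ is regular of degree $D=N/2+o(n^{k-2})$. Choose six vertices $a,b,c,d,x,y$ with $x\in A$ and $y\in B$. Extend the triples $abx$, $acy$, $bdy$, $cdx$ to wrong $k$-sets, using disjoint sets of further vertices. Add these four sets, and delete the four right sets obtained from them by exchanging $x$ and $y$. The resulting $k$-graph $H$ is $D$-regular. Every perfect matching has an even number of wrong edges, and the four wrong edges pairwise intersect. So $H$ has no 1-factorization.

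To see that $H$ is not overfull, let $\cB(\sigma',\tau')\in\Hext$. Reversing $\sigma'$ on $A$ or on $B$ changes neither $\sigma'(V)$ nor $\sigma'(e)$ for a right set $e$. After such reversals, the set $T$ of negative vertices contains at most half of each class. If $\tau'=-1$, then the $\Omega(n^k)$ right edges avoiding $T$ lie outside $\cB(\sigma',\tau')$. Otherwise $|T|$ is odd. If $|T|\ge3$, more than $D$ right edges meet $T$ exactly once. Indeed, each vertex of $T$ lies in $\Omega(D)$ such edges, and in $(1-o(1))D$ of them when $|T|$ is bounded. Finally, if $T=\{v\}$, the number of edges outside $\cB(\sigma',\tau')$ is either $D$ or $D+4-2w$, where $w\le2$ is the number of wrong edges at $v$.

\end{document}
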